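\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Rb}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ev}{\mathbf E}
\newcommand{\Pv}{\mathbf P}
\newcommand{\Vv}{\mathbf{Var}}
\newcommand{\Cv}{\mathbf{Cov}}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Xc}{\mathcal X}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Full statistics of the growth in a class of deposition models}
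\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the growth $J$ seen by an observer of speed $V$ in attractive deposition models with product equilibria and rates of bounded increments. Bal\'azs proved, under a condition on the second class particle, that the variance of $J$ is asymptotic to $|V-C|\cdot D\cdot t$. We determine the moment generating function of $J$, with no such condition and no convexity assumption. Its exponential growth rate is given by a one-dimensional maximum. Whenever this maximum is attained at a unique, non-characteristic endpoint, we obtain the generating function itself up to a relative error $e^{-ct}$. In this range, tilting the law of $J$ by $e^{\la J}$ amounts to changing the equilibrium density, up to $e^{-ct}$ in total variation. For $V\ne C$ the range is optimal apart from isolated points, and every cumulant of $J$ equals an explicit linear expression plus an exponentially small error. Sharp local large deviation asymptotics also follow.
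\end{abstract}

\section{Introduction}

A deposition model describes a wall whose columns grow at rates depending on the heights of their neighbors. The height differences form a conservative particle system, and the growth of the wall is the current of these particles. Let $J^{(V)}(t)$ be the growth seen in equilibrium by an observer of speed $V$. Ferrari and Fontes \cite{FF} proved for simple exclusion, and Bal\'azs \cite{B} for a class of attractive models, that
\begin{equation}\label{eq:old}
\lim_{t\to\infty}\frac{\Vv_\te(J^{(V)}(t))}{t}=|V-C(\te)|\cdot\Vv_\te(\om_0),
\end{equation}
together with a central limit theorem. Here $C(\te)$ is the characteristic speed. The theorem of \cite{B} assumes a law of large numbers and a second moment bound for the second class particle. These are verified there for zero range and bricklayers' processes with convex rates.

Bal\'azs and Sepp\"al\"ainen \cite{BS} later expressed the variance exactly through the second class particle. Under microscopic concavity or convexity, the error in the variance is $\mathcal O(t^{2/3})$ \cite{BKS,BKS2}. For simple exclusion, Landon and Sosoe \cite{LS} obtained tail bounds on the exponential scale, both for the current and for the second class particle. Large deviations of the totally asymmetric exclusion process are described, up to factors $e^{o(t)}$, by the theory of Jensen and Varadhan \cite{J,Va}, completed by Quastel and Tsai \cite{QT}. See \cite{BD} for its application to currents, and \cite{GS} for limiting generating functions in a solvable polymer. For general systems, Doyon and Myers \cite{DM} predicted all limiting cumulants of the current from Euler hydrodynamics, assuming strong clustering in time.

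In this paper we prove that prediction for the deposition models, in a form accurate up to $e^{-ct}$, and we find how far from the typical current it stays valid. As far as we know, this precision over the whole range is new also for partially asymmetric simple exclusion.

\subsection{The model}

Let $I\subset\Zb$ be an interval with at least two points. A wall is a sequence of integer heights $(h_i)_{i\in\Zb}$ with increments $\om_i=h_{i-1}-h_i\in I$. Column $i$ gains a brick with rate $p(\om_i,\om_{i+1})$ and loses one with rate $q(\om_{i+1},\om_i)$. We assume the following for both $r=p$ and $r=q$, whenever the arguments lie in $I$.
\begin{itemize}
\item $r(y,z)=0$ if $y=\min I$ or $z=\max I$. In all other cases $p+q>0$.
\item The model is attractive, and the rates have bounded increments:
\begin{equation}\label{eq:mon}
0\le r(y+1,z)-r(y,z)\le A,\qquad 0\le r(y,z)-r(y,z+1)\le A.
\end{equation}
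\item There are a positive function $f$ on $I\setminus\{\min I\}$ and a function $g$ on $I$ with
\begin{gather}
r(y+1,z)\,f(z+1)=r(z+1,y)\,f(y+1),\label{eq:f}\\
(p-q)(y,z)-(p-q)(z,y)=g(y)-g(z).\label{eq:g}
\end{gather}
\end{itemize}
For $q\equiv0$ this is the class of \cite{B}, with the bound $A$ added. That bound holds in every case for which \cite{B} records a construction of the dynamics.

\subsection{Examples}

Simple exclusion has $I=\{0,1\}$, with $p$ and $q$ multiples of $y(1-z)$. The particle-antiparticle process of \cite{B} has $I=\{-1,0,1\}$. Zero range processes have $I=\{0,1,\dots\}$, with $p$ and $q$ multiples of $f(y)$ and $f(0)=0$. Bricklayers' models have $I=\Zb$ and $p(y,z)=f(y)+f(-z)$, where $f(z)f(1-z)=1$. In the last two families $f$ is nondecreasing with bounded increments. It need not be convex or concave.

\subsection{Stationary product measures}

By \eqref{eq:mon} and \eqref{eq:f}, $f$ is nondecreasing. Choose positive numbers $f(z)!$ with $f(z+1)!=f(z)!\,f(z+1)$, and put
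\[
\mu_\te(z)=\frac{e^{\te z-F(\te)}}{f(z)!},\qquad F(\te)=\log\sum_{z\in I}\frac{e^{\te z}}{f(z)!}.
\]
Let $\Theta$ be the interior of $\{F<\infty\}$, assumed nonempty. We have $\Theta=\Rb$ if $I$ is finite, and for zero range and bricklayers' models with unbounded $f$. For $\te\in\Theta$ the law $\mu_\te$ is log-concave, and the product of its copies is stationary. We write $\Pv_\te$ for the stationary process with $h_0(0)=0$. The density, the flux and the characteristic speed are
\[
\vr(\te)=F'(\te),\qquad H(\te)=\Ev_\te(p-q)(\om_0,\om_1),\qquad C(\te)=H'(\te)/\vr'(\te).
\]
They are analytic on $\Theta$, and $\vr'(\te)=\Vv_\te(\om_0)$. The flux seen by the observer is $H_V=H-V\vr$.

\subsection{Results}

Let $x_t$ be $Vt$ rounded towards zero, and let $J^{(V)}(t)=h_{x_t}(t)$. Write $[\te,w]$ for the interval between $\te$ and $w$, in either order. For $\la$ with $\te\pm\la\in\Theta$ define
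\begin{equation}\label{eq:Lambda}
\Lambda^V(\la)=\max_{|w-\te|\le|\la|}\ \sgn(\la)\Bigl[\int_{[\te,w]}H_V(s)\di s+\bigl(|\la|-|w-\te|\bigr)H_V(w)\Bigr].
\end{equation}

\begin{tm}\label{tm:lim}
For every $V$ and every $\la$ with $\te\pm\la\in\Theta$,
\[
\lim_{t\to\infty}\frac1t\log\Ev_\te e^{\la J^{(V)}(t)}=\Lambda^V(\la).
\]
\end{tm}

We call such a $\la$ \emph{regular with sign} $\sigma\in\{-1,1\}$ if $w=\te+\sigma\la$ is the only maximizer in \eqref{eq:Lambda} and $\sigma(C(w)-V)>0$. In particular, $\la=0$ is regular exactly when $V\ne C(\te)$.

\begin{tm}[Main]\label{tm:main}
Let $\la$ be regular with sign $\sigma$, and put
\[
\Lambda_t(z)=\sigma\int_\te^{\te+\sigma z}\bigl(tH(s)-x_t\,\vr(s)\bigr)\di s.
\]
There are $c,r_0>0$ such that for all large $t$ and all real $z$ with $|z-\la|\le r_0$,
\begin{equation}\label{eq:tv}
\sum_{k\in\Zb}\Bigl|e^{zk-\Lambda_t(z)}\,\Pv_\te\bigl(J^{(V)}(t)=k\bigr)-\Pv_{\te+\sigma z}\bigl(J^{(V)}(t)=k\bigr)\Bigr|\le e^{-ct}.
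\end{equation}
For all large $t$ and all complex $z$ with $|z-\la|\le r_0$,
\begin{equation}\label{eq:mgf}
\bigl|e^{-\Lambda_t(z)}\,\Ev_\te e^{zJ^{(V)}(t)}-1\bigr|\le e^{-ct}.
\end{equation}
\end{tm}

\begin{cor}\label{cor}
(i) Let $V\ne C(\te)$ and $\sigma=\sgn(C(\te)-V)$. For each $n\ge1$, the $n$-th cumulant of $J^{(V)}(t)$ is
\[
\sigma^{n-1}\bigl(tH^{(n-1)}(\te)-x_t\,\vr^{(n-1)}(\te)\bigr)+\mathcal O(e^{-ct}).
\]
In particular, the central limit theorem holds, and
\[
\Vv_\te(J^{(V)}(t))=|x_t-C(\te)t|\cdot\Vv_\te(\om_0)+\mathcal O(e^{-ct}).
\]
(ii) The limit \eqref{eq:old} holds for every $V$.

\noindent(iii) Let $\la$ be regular with sign $\sigma$, and $w=\te+\sigma\la$. For integers $k=tH_V(w)+\mathcal O(1)$,
\[
\Pv_\te\bigl(J^{(V)}(t)=k\bigr)=\frac{(1+o(1))\,e^{\Lambda_t(\la)-\la k}}{\sqrt{2\pi t\,|V-C(w)|\,\vr'(w)}}.
\]
\end{cor}

For $V\ne C(\te)$ the range of Theorem \ref{tm:main} is optimal up to isolated points. Indeed, the $w$-derivative of the expression in \eqref{eq:Lambda} is $\sgn(\la)(|\la|-|w-\te|)H_V'(w)$, so interior maximizers are critical points of $H_V$. By analyticity, an endpoint is critical, or ties with a critical point or with the other endpoint, only for isolated $\la$. At every other non-regular $\la$ neither endpoint is a maximizer. By Theorem \ref{tm:lim}, \eqref{eq:mgf} then fails by an exponential factor, for both signs.

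For example, take simple exclusion with $p(1,0)-q(1,0)=1$, density $\vr<1/2$ and $V=0$. Every $\la<\log\frac{1-\vr}{\vr}$ is regular, and
\[
\Ev_\te e^{\la J^{(0)}(t)}=\exp\Bigl(t\,\frac{\vr(1-\vr)(e^\la-1)}{1-\vr+\vr e^\la}\Bigr)\bigl(1+\mathcal O(e^{-ct})\bigr).
\]
The exponent is the one found by de Gier and Essler \cite{GE} for open boundaries. Beyond this value of $\la$, the function $\Lambda^0$ is affine. The prediction of \cite{DM} corresponds to following the endpoint selected at $\la=0$, and the maximizer can also leave that endpoint by a jump. This happens in the same model for $0<V<1-2\vr$ and sufficiently negative $\la$, because $H_V$ is positive at low densities and tends to $-V$ at high ones.

We do not treat rates with unbounded increments or, when $\Theta\ne\Rb$, values of $\la$ outside the stated range. At non-regular $\la$ we obtain only the exponential order.

The paper is organized as follows. Section \ref{sc:basic} contains the coupling and an exact identity obtained by time reversal. Section \ref{sc:lim} proves Theorem \ref{tm:lim} and an upper bound involving two times. Section \ref{sc:corr} bounds the space-time correlations of the stationary process. Section \ref{sc:front} uses this bound to locate the leftmost of a positive density of second class particles. The main theorem and its corollary are proved in Section \ref{sc:proof}.

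\section{Coupling and time reversal}\label{sc:basic}

The positive constants $K$ and $c$ may change from line to line. The large real parameter is called $N$. An event is \emph{very likely} if, for some $c>0$, its complement has probability at most $e^{-cN}$ for large $N$. The rescaled wall is $h^N(x,\tau)=h_{Nx}(N\tau)/N$, interpolated linearly in $x$.

Two reflections preserve our class of models and our statements. The map $h_i\mapsto-h_{-i}$ interchanges $p$ and $q$, and changes the signs of $H,V,\la,\sigma$. The map $h_i\mapsto h_{-i}$ replaces $r(y,z)$ by $r(-z,-y)$, and changes the signs of $I,\te,V,\sigma$.

\subsection{The basic coupling}

Attach to each column two independent unit Poisson processes on $(0,\infty)^2$. A point $(t,u)$ of the first adds a brick at time $t$ if $u$ is at most the current deposition rate. A point of the second removes a brick if $u$ is at most the current removal rate. All processes below use the same points.

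\begin{lm}\label{lm:comp}
Let two adapted processes $h,h'$ follow this rule in the columns $l<i<l'$, with $h_i(0)\le h_i'(0)$ there. Let $D$ bound $\Ev(h_j(s)-h'_j(s))^+$ for $j=l,l'$ and $s\le t$. Then for $\ga>0$ and $l<i<l'$,
\[
\Ev\sup_{s\le t}\,(h_i(s)-h_i'(s))^+\le D\,e^{4At\cosh\ga}\bigl(e^{-\ga(i-l)}+e^{-\ga(l'-i)}\bigr).
\]
\end{lm}
\begin{proof}
Put $d_i=h_i-h_i'$. The quantity $d_i^+$ can increase only when $d_i\ge0$. In that case $\om_i-\om_i'\le d_{i-1}^+$ and $\om'_{i+1}-\om_{i+1}\le d_{i+1}^+$. Hence by \eqref{eq:mon},
\[
\Ev\sup_{s\le t}d_i^+(s)\le2A\int_0^t\Ev\bigl(d_{i-1}^++d_{i+1}^+\bigr)(s)\di s.
\]
The claimed bound is a supersolution of this finite linear system.
\end{proof}

The rates grow at most linearly, so a system with finitely many active columns does not explode. By Gronwall's inequality, an initial bound $\Ev|h_i|\le K(N+|i|)$ persists with an extra factor $e^{K_0t}$. Lemma \ref{lm:comp} shows that finite approximations converge locally to a unique process on $\Zb$, and that $h\le h'$ is preserved. The order $\om\le\om'$ is preserved as well, by \eqref{eq:mon}. In that case $\om'-\om$ counts the \emph{second class particles}.

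Put $K_\ga=4A\cosh\ga+K_0$ and $K_*=K_1+1$. For initial data of linear growth, Lemma \ref{lm:comp} has the following consequence. If $h^N\le h'^N$ initially on a bounded interval, then this persists up to rescaled time $\de$ at distance at least $d$ from its ends, except with probability
\begin{equation}\label{eq:loc}
\exp\bigl(-N(\ga d-K_\ga\de)+o(N)\bigr).
\end{equation}
In particular it is very likely to persist if $d\ge K_*\de$.

\subsection{The reversed chain}

For $a,b\in\Theta$, the \emph{$(a,b)$-system} on the columns $l,\dots,l'$ is obtained by averaging the rates of the two end columns over the missing increments $\om_l\sim\mu_a$ and $\om_{l'+1}\sim\mu_b$. On $\Zb$, let $\Pv_{a,b}$ be the law of the process started from $h_0(0)=0$ and independent increments, of law $\mu_a$ for $i\le0$ and $\mu_b$ for $i>0$.

The next lemma is a version of the identity of Rains \cite{R} and of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. See \cite{LS,KSZ} for other models.

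\begin{lm}\label{lm:rev}
(i) Let $a=s_0\le\dots\le s_k=b$, and let $x_1\le\dots\le x_k$ and $z_1\le\dots\le z_k$ be columns in $[l,l']$. Start the $(a,b)$-system from the product measure with parameter $s_j$ on $x_j<i\le x_{j+1}$, where $x_0=l$ and $x_{k+1}=l'$. Then
\[
\Ev\exp\sum_{j=1}^k(s_j-s_{j-1})\bigl(h_{z_j}(t)-h_{x_j}(0)\bigr)=\exp\sum_{j=1}^k\int_{s_{j-1}}^{s_j}\bigl(tH-(z_j-x_j)\vr\bigr).
\]
(ii) Fix $a\le b$, $x$ and $t$, and put $h^\sharp_i(s)=h_x(t)-h_{x-i}(t-s)$, made right-continuous in $s\in[0,t]$. The measure
\[
\exp\Bigl((b-a)h_x(t)-\int_a^b(tH-x\vr)\Bigr)\,\Pv_{a,b}
\]
is a probability measure, and under it $h^\sharp$ has law $\Pv_{b,a}$. In particular, $\Pv_\te$ is invariant under $\sharp$.
\end{lm}
\begin{proof}
Let $G(s)=\Ev_s\,g(\om_0)$. For independent $y\sim\mu_a$ and $z\sim\mu_b$, \eqref{eq:f} gives $\Ev\,r(z,y)=e^{b-a}\Ev\,r(y,z)$. By \eqref{eq:g},
\[
G(b)-G(a)=(e^{b-a}-1)\,\Ev(p-q)(y,z).
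\]
Letting $b\to a$ shows that $G'=H$.

Let $Q$ denote the jump rates of the $(a,b)$-system, and $Q^*$ those of the system with $p$ and $q$ interchanged. By \eqref{eq:f}, the weight $\pi(h)=e^{ah_l-bh_{l'}}/\prod_{l<i\le l'}f(\om_i)!$ satisfies $\pi(h)Q(h,h')=\pi(h')Q^*(h',h)$, also at the end columns. By \eqref{eq:g}, the total rate of $Q$ minus that of $Q^*$ telescopes to $G(a)-G(b)$. So for any path, $\pi(h(0))$ times its $Q$-density equals $e^{t(G(b)-G(a))}\pi(h(t))$ times the $Q^*$-density of the reversed path.

Let $\nu$ be the initial measure and $\te_i$ its parameters. Summation by parts gives
\[
\nu(\om)\exp\Bigl(-\sum_j(s_j-s_{j-1})h_{x_j}\Bigr)=\pi(h)\exp\Bigl(-\sum_iF(\te_i)\Bigr).
\]
The same holds for the measure $\nu'$, with parameters $\te_i'$, built from the $z_j$. Therefore the path measure weighted by the exponential in (i) is, after time reversal, the law of the $Q^*$-chain started from $\nu'$, multiplied by
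\[
\exp\Bigl(t(G(b)-G(a))+\sum_i\bigl(F(\te_i')-F(\te_i)\bigr)\Bigr).
\]
Neither chain explodes, so comparing total masses proves (i).

For (ii) take $k=1$, $x_1=0$, $z_1=x$. The reflection in $h^\sharp$ turns $Q^*$ into the $(b,a)$-system, which gives the statement in finite volume. Test it against a bounded local functional supported on $\{|h_x(t)|\le n\}$. Let the volume grow, using Lemma \ref{lm:comp}, and then let $n\to\infty$.
\end{proof}

\begin{lm}\label{lm:tail}
If $\la>0$ and $\te\pm\la\in\Theta$, there is $K$ such that $\Pv_\te(|h_x(t)|\ge\ell)\le e^{-\la\ell}$ for all $\ell\ge K(1+t+|x|)$.
\end{lm}
\begin{proof}
By reflection it suffices to treat the upper tail. Choose $\la<\la_1<\la_2$ with $\te\pm\la_2\in\Theta$.

Suppose $\inf\Theta=-\infty$. Put $n=\lceil\eta\ell\rceil\ge|x|$. Let $h'$ start from the increments of $h$ at $i\le n$ and from $\mu_{\te+\la_2}$ at $i>n$. Lemma \ref{lm:rev}(ii) bounds $\Ev e^{\la_2(h'_x(t)-h_n(0))}$ by $e^{K(t+n)}$. Also $\Ev e^{sh_n(0)}=e^{n(F(\te-s)-F(\te))}$ for every $s>0$. H\"older's inequality gives $\Ev e^{\la_1h'_x(t)}\le e^{K(t+n)}$, which is enough for $h'$ if $\eta$ is small. Lemma \ref{lm:comp} with $\ga=4\la/\eta$ bounds $\Pv(h_x(t)>h'_x(t))$ by $e^{-2\la\ell}$ once $\ell/(1+t+|x|)$ is large.

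The case $\sup\Theta=\infty$ follows by the second reflection. If $\Theta$ is bounded, then $I=\Zb$ and both $f$ and $1/f$ are bounded. By \eqref{eq:mon} and \eqref{eq:f},
\[
r(y+1,z)\le r(y^++1,-z^-)\le Kr(1-z^-,y^+)\le Kr(1,0).
\]
So $h_x(t)-h_x(0)$ is dominated by a Poisson variable, and H\"older's inequality applies directly.
\end{proof}

\section{The growth on the exponential scale}\label{sc:lim}

Lemma \ref{lm:rev}(i) says that raising a concave piece of the wall faster than the flux allows has a cost, and that costs add up over slopes. We turn this into a cost for macroscopic trajectories, in the spirit of the entropy production of \cite{J,Va}. Then we find a functional of the wall whose increase is bounded by the cost plus $\Lambda^V(\la)$ per unit time.

Fix $\la'>0$, and $\alpha<\te-\la'$ and $\beta>\te+\la'$ in $\Theta$. Since the increments may be unbounded, we work with the envelope
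\[
\bar h^N(x,\tau)=\sup_y\bigl[h^N(y,\tau)+\mathsf k(x-y)\bigr],\qquad \mathsf k(x)=\min\bigl(-\vr(\alpha)x,-\vr(\beta)x\bigr).
\]
It is the least majorant of $h^N(\cdot,\tau)$ with slopes in $[-\vr(\beta),-\vr(\alpha)]$.

\begin{pr}\label{pr:two}
Let $0\le\la\le\la'$, $\tau_1\in[0,1]$ and $V_1,V_2,\ell\in\Rb$. Put $X_1=(V_1\tau_1,\tau_1)$ and $X_2=(V_1\tau_1+V_2(1-\tau_1),1)$. Then
\begin{multline*}
\limsup_{N\to\infty}\frac1N\log\Pv_\te\bigl((\la'-\la)\bar h^N(X_1)+\la\bar h^N(X_2)\ge\ell\bigr)\\
\le\tau_1\Lambda^{V_1}(\la')+(1-\tau_1)\Lambda^{V_2}(\la)-\ell.
\end{multline*}
\end{pr}

\subsection{The cost of a trajectory}

Fix a large $L$, and $\ve>0$ with $\la'+\ve<\min(\te-\alpha,\beta-\te)$. Let $\ve_0>0$ be smaller than both numbers $|\vr(\te\pm\ve)-\vr(\te)|$. Let $\Xc$ be the set of Lipschitz functions $\vp$ with slopes in $[-\vr(\beta),-\vr(\alpha)]$ and
\[
|\vp(x)+\vr(\te)x|\le R+\ve_0|x|.
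\]
It is compact under locally uniform convergence. By Lemma \ref{lm:tail}, stationarity and Chernoff's bound, we can choose $R$ so that for each $\tau\le1$ and large $N$,
\begin{equation}\label{eq:apriori}
\Pv_\te\bigl(\bar h^N(\cdot,\tau)\notin\Xc\bigr)\le e^{-LN}.
\end{equation}

Call $z$ \emph{exposed} for $\vp\in\Xc$ if $\vp(y)+\mathsf k(z-y)<\vp(z)$ for all $y\ne z$. This means that no segment of slope $-\vr(\beta)$ ends at $z$, and no segment of slope $-\vr(\alpha)$ begins there. For $\alpha<s<\beta$, the local maxima of $\vp(x)+\vr(s)x$ are exposed, and so are the points where $\vp'=-\vr(s)$. Following a maximal segment of extreme slope shows that every $x$ satisfies $\vp(x)=\vp(z)+\mathsf k(x-z)$ for some exposed $z$.

For $\vp,\psi\in\Xc$ and $\de>0$, let $c_\de(\vp,\psi)$ be the supremum of $0$ and of all numbers $\min(\ga d-K_\ga\de,\ \sum_nc_n)$, where
\begin{equation}\label{eq:cost}
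c_n=\int_{a_n}^{b_n}\Bigl[\sup_{z\in Z_n}\bigl(\psi(z)+\vr(s)z\bigr)-\max_{x\in U_n}\bigl(\vp(x)+\vr(s)x\bigr)-\de H(s)\Bigr]\di s.
\end{equation}
Here $\ga,d>0$, the $U_n$ are finitely many disjoint compact intervals, and $[a_n,b_n]\subset[\alpha,\beta]$. Each $Z_n$ is a nonempty set of exposed points of $\psi$, at distance at least $d$ from the complement of $U_n$.

Next let $S=[\alpha,\te-\ve]\cup[\te+\ve,\beta]$. A \emph{window} is a subset of $S$ of the form $[a,\te-\ve]\cup[\te+\ve,b]$. For $s\in S$ and $0\le\la\le\la'$ put
\[
M_\vp(s;x)=\max_{z:\,(s-\te)(z-x)\le0}\bigl[\vp(z)+\vr(s)(z-x)\bigr],\qquad
\Psi^\la_\vp(x)=\max_{|W|=\la}\int_WM_\vp(s;x)\di s,
\]
where $W$ runs over windows. For bounded $x$, the maximizers $z$ lie in a fixed compact set, so these quantities are continuous on $\Xc$. Since $M_\vp(s;x)\ge\vp(x)$,
\begin{equation}\label{eq:psi}
\Psi^\la_\vp\ge\la\vp,\qquad\Psi^{\la'}_\vp\ge\Psi^\la_\vp+(\la'-\la)\vp.
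\end{equation}

\begin{lm}\label{lm:cost}
Let $\vp,\psi\in\Xc$. The following hold for large $N$.

\noindent(i) If $c'<c_\de(\vp,\psi)$, there are neighborhoods $O_\vp,O_\psi$ in $\Xc$ with this property. On the event $\bar h^N(\cdot,\tau)\in O_\vp$, the conditional probability of $\bar h^N(\cdot,\tau+\de)\in O_\psi$, given the past up to time $N\tau$, is at most $e^{-c'N}$.

\noindent(ii) If $c'<\Psi^{\la'}_\vp(0)$, there is a neighborhood $O_\vp$ with $\Pv_\te(\bar h^N(\cdot,0)\in O_\vp)\le e^{-c'N}$.
\end{lm}
\begin{proof}
(i) We may take $c'>0$ and $\tau=0$. Choose data in \eqref{eq:cost} giving a value above $c'$. By monotone convergence the $Z_n$ can be taken finite. Fix a small $\eta>0$. For small neighborhoods we have $h^N(\cdot,0)\le\vp+\eta$ on each $U_n$. Moreover, for $z\in Z_n$ the supremum defining $\bar h^N(z,\de)$ is attained near $z$, by exposedness and compactness. So the event in question implies:
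\begin{equation}\label{eq:reach}
\text{each $z\in Z_n$ is within $\eta$ of some $y\in\Zb/N$ with $h^N(y,\de)\ge\psi(z)-\eta$.}
\end{equation}

Fix $n$ and a partition $a_n=s_0<\dots<s_k=b_n$ of mesh below $\eta$. Let $\widehat\vp$ be the minimum of the $k+1$ lines of slopes $-\vr(s_j)$ that touch $\vp|_{U_n}$ from above. Its corners $x_1\le\dots\le x_k$ lie in $U_n$. On the columns of $NU_n$, start an $(a_n,b_n)$-system as in Lemma \ref{lm:rev}(i), with junctions at the rounded points $Nx_j$. Choose its initial level so that, with probability tending to one, its rescaled profile lies between $\widehat\vp+2\eta$ and $\widehat\vp+4\eta$. Let $B$ be the event that this holds for all $n$.

We take these initial states independent of each other and of $h$. Then restricting to $B$ changes our probability by a factor of at most $2$. On $B$, by \eqref{eq:loc}, the event \eqref{eq:reach} for $h$ implies \eqref{eq:reach} for the finite systems, except with probability $\exp(-N(\ga(d-\eta)-K_\ga\de)+o(N))$. Only an upper bound on the initial wall $h$ is needed here, and $\Xc$ provides it.

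The finite systems are independent. For the $n$-th one, let $z_j\in Z_n$ maximize $\psi(z)+\vr(s_j)z$. Then $z_1\le\dots\le z_k$. Apply Lemma \ref{lm:rev}(i) and Markov's inequality to each of the polynomially many choices of lattice points in \eqref{eq:reach}. The resulting exponential rate is at least
\[
\sum_j\int_{s_{j-1}}^{s_j}\bigl[\psi(z_j)+\vr(s)z_j-\widehat\vp(x_j)-\vr(s)x_j-\de H(s)\bigr]\di s-K\eta.
\]
Since $\widehat\vp(x_j)+\vr(s_j)x_j=\max_{U_n}(\vp(x)+\vr(s_j)x)$, this is at least $c_n-K\eta$. Multiply over $n$ and take $\eta$ small.

(ii) Write $M(s)=M_{h^N(\cdot,0)}(s;0)\ge0$ and $m_0=\max(M(\alpha),M(\beta))$. The corresponding quantity for the envelope is at most $\max(M(s),m_0)$. We have $M\ge m_0$ on one whole component of $S$, and both components are longer than $\la'$. Hence $\Psi^{\la'}_{\bar h^N(\cdot,0)}(0)\le\int_SM$.

Let $z(s)\in\Zb/N$ be a deterministic step function with $(s-\te)z(s)\le0$. Then
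\[
N\int_S\bigl[h^N(z(s),0)+\vr(s)z(s)\bigr]\di s=\sum_{i\le0}\int_{B_i}(\om_i-\vr)+\sum_{i>0}\int_{B_i}(\vr-\om_i),
\]
where $B_i\subset[\te,\beta]$ for $i\le0$ and $B_i\subset[\alpha,\te]$ for $i>0$. For $i\le0$ we have
\[
\log\Ev e^{|B_i|\om_i}=\int_\te^{\te+|B_i|}\vr\le\int_{B_i}\vr,
\]
and similarly for $i>0$. So the exponential of the sum has mean at most one. When the envelope lies in $\Xc$, the integral $\int_SM$ is attained up to $\eta$ by one of polynomially many such step functions. A union bound completes the proof.
\end{proof}

For a trajectory $u=(u(\cdot,\tau))_\tau\in\Xc^{[0,1]}$, write $\Psi^\la(x,\tau)=\Psi^\la_{u(\cdot,\tau)}(x)$, and similarly $M(s;x,\tau)$. Define the cost
\[
\Gamma(\tau)=\Psi^{\la'}(0,0)+\sup_{0=t_0<\dots<t_k=\tau}\ \sum_jc_{t_j-t_{j-1}}\bigl(u(\cdot,t_{j-1}),u(\cdot,t_j)\bigr).
\]
It is nondecreasing, and each of its increments is at least the corresponding $c_\de$.

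\subsection{A Lyapunov function}

\begin{lm}\label{lm:lyap}
Suppose $\Gamma(1)<\infty$. For $0\le\la\le\la'$, $\tau<\tau'$ and $x,V\in\Rb$,
\[
\Psi^\la\bigl(x+V(\tau'-\tau),\tau'\bigr)-\Psi^\la(x,\tau)\le\Gamma(\tau')-\Gamma(\tau)+(\tau'-\tau)\bigl(\Lambda^V(\la)+K\ve\bigr).
\]
Here $K$ depends only on the model and on $V,\alpha,\beta$.
\end{lm}
\begin{proof}
\emph{Step 1: regularity.} Let $\vp=u(\cdot,\tau-\de)$, $\psi=u(\cdot,\tau)$ and $\Delta\Gamma=\Gamma(\tau)-\Gamma(\tau-\de)$. Let $z$ be exposed for $\psi$. Use \eqref{eq:cost} with $Z=\{z\}$, $U=[z-d,z+d]$, the interval $[\alpha,\beta]$, and any $d>(\Delta\Gamma+K_\ga\de)/\ga$. This gives
\[
(\beta-\alpha)\bigl(\psi(z)-\vp(z)-Kd-K\de\bigr)\le\Delta\Gamma.
\]
If $\psi(x)=\psi(z)+\mathsf k(x-z)$, then $\psi(x)-\vp(x)\le\psi(z)-\vp(z)$. As $\beta-\alpha>2\la'$, a large fixed $\ga$ yields
\begin{equation}\label{eq:lip}
\la'\sup_x\bigl[u(x,\tau)-u(x,\tau-\de)\bigr]\le\Delta\Gamma+K\de.
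\end{equation}
Thus $u-\Gamma/\la'-K\tau-Kx$ is nonincreasing in each variable. A function on the plane that is monotone in each variable is differentiable almost everywhere \cite{CC}, so $u$ is too. At a point of differentiability define $w$ by $\partial_xu=-\vr(w)$.

\emph{Step 2: $\partial_\tau u\le H(w)$ almost everywhere on $\{\alpha<w<\beta\}$.} Fix $\tau$ at which $\Gamma'(\tau)$ exists and is finite, and fix $\ve_1>0$. Suppose that $\partial_\tau u>H(w_n)+\ve_1$ at infinitely many points of differentiability $(x_n,\tau)$ with $\alpha<w_n<\beta$. Put $d=(\Gamma'(\tau)+K_*)\de$ and $\ga=1$. Use \eqref{eq:cost} for $k$ of these points, with $Z_n=\{x_n\}$, $U_n=[x_n-d,x_n+d]$, and an interval $[a_n,b_n]\ni w_n$ of length $\eta$. If $\eta$ is small, independently of $k$, each integrand is at least $\ve_1\de/2$ for small $\de$. Hence
\[
\Gamma'(\tau)\ge\min\bigl(\Gamma'(\tau)+1,\ k\eta\ve_1/2\bigr),
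\]
which is false for large $k$. So at time $\tau$ there are only countably many exceptional points.

\emph{Step 3: the derivative of $\Psi^\la$.} Let $(x,\tau)$ be a point where $u$ and $\Gamma$ are differentiable and Step 2 holds. Put $m(s)=M(s;x,\tau)-u(x,\tau)\ge0$. This function is continuous, and on each component of $S$ it is nonincreasing in $|s-\te|$. So $S_+=\{m>0\}$ is, up to endpoints, a window $[a,\te-\ve]\cup[\te+\ve,b]$. Every $s\in S$ strictly between $\te$ and $w$ has $m(s)>0$, hence $w\in[a,b]$. We can choose an optimal window $W$ for $\Psi^\la(x,\tau)$ so that, up to endpoints, $W\subset S_+$ if $|S_+|\ge\la$, and $W\supset S_+$ otherwise. In the second case $\alpha<w<\beta$.

Put $\Delta M(s)=M(s;x,\tau)-M(s;x-V\de,\tau-\de)$. For $s\in W\setminus S_+$ in the second case,
\[
\Delta M(s)\le u(x,\tau)-u(x-V\de,\tau-\de)\le\de H_V(w)+o(\de).
\]
Now take a compact interval in each nonempty component of $W\cap S_+$, and call their union $W'$. For $s\in W'$ the maximizers in $M(s;x,\tau)$ stay at a distance $2d>0$ from $x$, so they are exposed. Use \eqref{eq:cost} with $\ga=1$, with these points, and with two long intervals ending at $x-d$ and starting at $x+d$. For small $\de$ we have $d-K_1\de>\Delta\Gamma$, and therefore
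\[
\int_{W'}\Delta M\le\Delta\Gamma+\de\int_{W'}H_V.
\]
By \eqref{eq:lip}, $\Delta M/\de$ is bounded above uniformly in $s$ as $\de\to0$. So we may let $W'$ exhaust $W\cap S_+$. The upper left derivative of $\Psi^\la-\Gamma$ in the direction $(V,1)$ is thus at most
\[
\int_{W\cap S_+}H_V+|W\setminus S_+|\,H_V(w).
\]
Let $w^*$ maximize $H_V$ on the closure of $(W\cap S_+)\cup[\te-\ve,\te+\ve]$. This interval contains $w$ whenever the last term is present. Replacing $H_V$ by $H_V(w^*)$ in that term and outside $[\te,w^*]$ bounds the display by $\Lambda^V(\la)+K\ve$.

By \eqref{eq:lip}, along any line of speed $V$, the function $\Psi^\la-\Gamma$ is the sum of a linear and a nonincreasing function. Its increments are therefore at most the integral of its derivative. This proves the lemma for almost every such line, and continuity in $x$ gives it for all.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:two}]
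Put $B=\tau_1\Lambda^{V_1}(\la')+(1-\tau_1)\Lambda^{V_2}(\la)$. Apply Lemma \ref{lm:lyap} with $\la'$ from the origin to $X_1$, and with $\la$ from $X_1$ to $X_2$. By \eqref{eq:psi}, every trajectory satisfies
\[
(\la'-\la)u(X_1)+\la u(X_2)\le\Gamma(1)+B+K\ve.
\]
The trajectories for which the left side is at least $\ell$ form a compact set in the product topology of $\Xc^{[0,1]}$. By Lemma \ref{lm:cost}, each has a neighborhood, defined through finitely many times, of probability at most $e^{-N(\ell-B-(K+1)\ve)}$. Take a finite subcover, and use \eqref{eq:apriori} at $\tau_1$, at $1$, and at the finitely many times involved. Then let $L\to\infty$ and $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lim}]
By reflection let $\la>0$, and write $J=J^{(V)}(t)$. Proposition \ref{pr:two} with $\la'=\la$ gives $\Pv_\te(J\ge jt)\le e^{t(\Lambda^V(\la)-\la j)+o(t)}$ for each $j$. Lemma \ref{lm:tail}, with an exponent slightly above $\la$, lets us restrict to $|J|\le Kt$. Dividing this range into short intervals proves the upper bound.

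For the lower bound take $|w-\te|\le\la$ and let $[a,b]=[\te,w]$. By the basic coupling, $J$ is stochastically smaller under $\Pv_{a,b}$ than under $\Pv_\te$, and stochastically larger under $\Pv_{b,a}$ than under $\Pv_w$. Lemma \ref{lm:rev}(ii) and Jensen's inequality give
\begin{align*}
\log\Ev_\te e^{\la J}&\ge\int_a^b(tH-x_t\vr)+\log\Ev_{b,a}e^{(\la-b+a)J}\\
&\ge\int_a^b(tH-x_t\vr)+(\la-b+a)\bigl(tH(w)-x_t\vr(w)\bigr).\qedhere
\end{align*}
\end{proof}

\section{Space-time correlations}\label{sc:corr}

In this section $\mu=\mu_\te$ and $\tom_i=\om_i-\vr(\te)$. Norms are those of $L^2$ of the product measure, and all constants are locally uniform in $\te$. After shifting $I$ we assume $0,1\in I$.

\begin{pr}\label{pr:corr}
There are $K,\ga_0>0$ such that for $0<\ga\le\ga_0$, $t\ge0$ and $i\in\Zb$,
\[
\bigl|\Cv_\te(\om_i(t),\om_0(0))\bigr|\le K\exp\bigl(-\ga(C(\te)t-i)+K\ga^{4/3}t\bigr).
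\]
\end{pr}

The proof is an energy estimate with an exponential weight, as in the method of Combes and Thomas \cite{CT}. The weight is put on the rightmost site on which a function depends.

\subsection{Preparatory computations}

Let $L_i$ be the part of the generator $L$ that belongs to column $i$. For a function $\phi(y,z)$ of two neighboring increments put
\[
\Dc(\phi)=\frac12\sum_{y,z}\kappa(y,z)\bigl[\phi(y+1,z)-\phi(y,z+1)\bigr]^2,
\]
where $\kappa(y,z)=\mu(y+1)\mu(z)(p+q)(y+1,z)$. By \eqref{eq:f}, $\kappa$ is symmetric. Let $\bar\mu(y)=\min(\mu(y),\mu(y+1))$, which is log-concave. By \eqref{eq:mon} and symmetry, $\kappa(y,z)/\mu(y+1)$ is nondecreasing in $y$, and $\kappa(y,z)/\mu(y)$ is nonincreasing in $y$. Hence
\begin{equation}\label{eq:kappa}
\kappa(y,z)\ge\bar\mu(y)\kappa(0,z)\ge\kappa(0,0)\,\bar\mu(y)\bar\mu(z).
\end{equation}

\begin{lm}\label{lm:two}
For functions of at most linear growth, the following hold.

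\noindent(i) For $k=0,1$, $\bigl|\sum_z\mu(z)[\phi(k,z)-\phi(z,k)]\bigr|^2\le K\Dc(\phi)$.

\noindent(ii) $\Vv(u(\om_0))\le K\sum_y\bar\mu(y)[u(y+1)-u(y)]^2$.

\noindent(iii) If $u=u(\om_0)$, and $v=v(\om_0,\om_1)$ has conditional mean zero given $\om_0$, then $|\langle v,L_0u\rangle|+|\Dc(u,v)|\le K\|v\|\,\Dc(u)^{1/2}$.
\end{lm}
\begin{proof}
(i) Join $(k,z)$ to $(z,k)$ by moving $|z-k|$ particles one by one. By \eqref{eq:kappa} and log-concavity, each step has $\kappa\ge c\bar\mu(k)\bar\mu(z-1)$ if $z>k$, and $\kappa\ge c\bar\mu(z)\bar\mu(k-1)$ if $z<k$. Both bounds are at least $c\mu(z)$. Different values of $z$ use different steps. Cauchy's inequality gives the bound $K\Dc(\phi)\sum_z\mu(z)|z-k|$.

(ii) This is the discrete Hardy inequality. In each infinite tail of $\mu$ the ratio of successive terms is eventually bounded away from one. So for $y>0$, Cauchy's inequality gives
\[
[u(y)-u(0)]^2\le K\mu(y)^{-1/2}\sum_{0\le k<y}\mu(k+1)^{1/2}[u(k+1)-u(k)]^2.
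\]
Multiply by $\mu(y)$ and sum. Negative $y$ are treated in the same way.

(iii) By (ii), a nonnegative function with increments at most $A$ in absolute value has variance at most $K$ times its mean. Apply this to $z\mapsto p(y,z)$ and $z\mapsto q(z,y)$. In $\langle v,L_0u\rangle$ the rates may be centered in $\om_1$, so Cauchy's inequality gives the first bound. It also holds for the operator $L_0^*$ with $p$ and $q$ interchanged, and $2\Dc(u,v)=-\langle v,(L_0+L_0^*)u\rangle$.
\end{proof}

We need one identity. Let $j=p(\om_0,\om_1)-q(\om_1,\om_0)$. Differentiation in $\te$ gives $\Ev(\tom_0+\tom_1)j=H'$, and \eqref{eq:f} gives $\Ev(\tom_0-\tom_1)j=\Ev(p+q)=2\Dc(\tom_1)$. As $L_0\tom_0=-j$,
\begin{equation}\label{eq:speed}
\langle\tom_1,L_0\tom_0\rangle-\Dc(\tom_1)=-\tfrac12H'=-\tfrac12C\|\tom_1\|^2.
\end{equation}

\subsection{The energy estimate}

\begin{proof}[Proof of Proposition \ref{pr:corr}]
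Let $\phi_t(\om)=\Ev(\tom_0(t)\mid\om(0)=\om)$. By Lemma \ref{lm:comp} with $D=1$, its Lipschitz constant in $\om_i$ decays faster than any exponential in $|i|$. This is uniform over bounded times and over the finite approximations. It justifies the equation $\partial_t\phi_t=L\phi_t$ and the exchanges of sums and derivatives below. Let $\Dc_i$ be $\Dc$ acting on $(\om_i,\om_{i+1})$, averaged over the other increments. Stationarity gives $\langle\phi,L\phi\rangle=-\sum_i\Dc_i(\phi)$ for functions with such Lipschitz constants.

Let $\Pc_i$ be the conditional expectation given $(\om_j)_{j\le i}$. Put $\Delta_i=(\Pc_i-\Pc_{i-1})\phi_t$, and let $\Delta_i^k$ be its value at $\om_i=k$. Define
\[
M_i=\|\Delta_i\|^2,\qquad D_i=\Dc_i(\phi_t),\qquad T_i=\sum_{k=0,1}\|(1-\Pc_{i-1})\Delta_{i+1}^k\|^2,
\]
and $R_i=D_i+T_i+D_{i+1}+T_{i+1}$. A letter without index denotes the sum with weights $e^{\ga i}$, where $0<\ga\le1$.

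\emph{Step 1.} By Jensen's inequality, $\Dc_i(\Delta_i+\Delta_{i+1})\le D_i$. Lemma \ref{lm:two}(i), applied to this function, gives $\|\Delta_i^k-\Pc_{i-1}\Delta_{i+1}^k\|^2\le KD_i$. Therefore
\[
T_i\le\sum_{k=0,1}\bigl(\|\Delta_{i+1}^k\|^2-\|\Delta_i^k\|^2\bigr)+K\sqrt{M_iD_i}.
\]
The weighted sum of the differences is nonpositive. Hence
\begin{equation}\label{eq:R}
R\le K\bigl(D+\sqrt{MD}\bigr).
\end{equation}

\emph{Step 2.} We show that $\Delta_i$ and $\Delta_{i+1}$ are nearly linear, with a common coefficient. Put
\[
\psi_i=\Pc_{i-1}(\Delta_{i+1}^1-\Delta_{i+1}^0),\qquad u=\Delta_i-\psi_i\tom_i,\qquad v=\Delta_{i+1}-\psi_i\tom_{i+1}.
\]
Regard $\phi=\Delta_i+\Delta_{i+1}$ as a function of $(\om_i,\om_{i+1})$. Then
\begin{multline*}
u(y+1)-u(y)=\bigl[\phi(y+1,0)-\phi(y,1)\bigr]\\
-(1-\Pc_{i-1})\Delta_{i+1}^0(y+1)+(1-\Pc_{i-1})\Delta_{i+1}^1(y).
\end{multline*}
By Lemma \ref{lm:two}(ii) and \eqref{eq:kappa}, $\|u\|^2\le K(D_i+T_i)$. Apply this bound at $i+1$ and evaluate at $\om_{i+1}=0,1$. This gives $\|\psi_{i+1}-\psi_i\|^2\le KR_i$, and hence $\|v\|^2\le KR_i$. The function $\psi_i(\tom_i+\tom_{i+1})$ is conserved by the moves of column $i$, so $\Dc_i(u+v)\le D_i$. From $\Dc_i(u)=\Dc_i(u,u+v)-\Dc_i(u,v)$ and Lemma \ref{lm:two}(iii), we get $\Dc_i(u)+\Dc_i(v)\le KR_i$. Expanding around the linear parts, with \eqref{eq:speed} and Lemma \ref{lm:two}(iii), yields
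\begin{equation}\label{eq:flux}
\langle\Delta_{i+1},L_i\Delta_i\rangle-\Dc_i(\Delta_{i+1})\le-\tfrac12CM_{i+1}+K\bigl(\sqrt{M_{i+1}R_i}+R_i\bigr).
\end{equation}

\emph{Step 3.} Let $\chi=(1-\Pc_i)\phi_t$. Only column $i$ contributes to $\langle\chi,L\Pc_i\phi_t\rangle$, so
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\sum_{j>i}M_j&=\langle\chi,L\chi\rangle+\langle\Delta_{i+1},L_i\Delta_i\rangle\\
&\le-\sum_{j>i}D_j-\Dc_i(\Delta_{i+1})+\langle\Delta_{i+1},L_i\Delta_i\rangle.
\end{align*}
Multiply by $2(e^\ga-1)e^{\ga i}$ and sum over $i$. By \eqref{eq:flux},
\[
\dot M\le-2D-C(1-e^{-\ga})M+K\ga\bigl(\sqrt{MR}+R\bigr).
\]
By \eqref{eq:R} and Young's inequality, the last term is at most $D+K\ga^{4/3}M$ for small $\ga$. Thus $M(t)\le K\exp(-\ga Ct+K\ga^{4/3}t)$. The covariance in question is $\langle\Delta_{-i},\tom_{-i}\rangle$, whose square is at most $Ke^{\ga i}M(t)$. Replacing $\ga$ by $2\ga$ completes the proof.
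\end{proof}

\begin{cor}\label{cor:res}
Let $V'<C(\te)$. In the stationary process, resample the initial increments at any fixed set of sites $j\ge1$, keeping $h_0(0)=0$. The probability that this changes $h_i(t)$ for some $i\le V't$ is at most $Ke^{-ct}$.
\end{cor}
\begin{proof}
For $j\ge1$, the height $h_i(t)$ is a nonincreasing function of the integer $\om_j(0)$. So resampling $\om_j(0)$ alone changes $h_i(t)$ in $L^1$ by at most
\[
-2\Cv(h_i(t),\om_j(0))=2\sum_{k\le i}\Cv(\om_k(t),\om_j(0)).
\]
The equality holds because $\Cv(h_k(t),\om_j(0))\to0$ as $k\to-\infty$, by Lemma \ref{lm:comp}. Resample the sites one at a time. Then sum over $j\ge1$ and $i\le V't$, using Proposition \ref{pr:corr} with a small fixed $\ga$.
\end{proof}

\section{The motion of the second class particles}\label{sc:front}

\subsection{Comparison with planes}

Call a wall \emph{$R$-tempered} if $\sum_{|i|\le n}|\om_i|\le R(N+n)$ for all $n$. Suppose the increments of a process lie between those of two stationary processes. By Chernoff's bound, for every $L$ there is $R$ such that at any given time the process is $R$-tempered, except with probability $e^{-LN}$.

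An event is \emph{increasing} if it is preserved by adding deposition points and by deleting removal points. All heights increase under these operations, since the basic coupling preserves their order.

\begin{lm}\label{lm:plane}
Fix $s\in\Theta$, a compact interval $U$, $\tau\ge0$ and $\de,\eta,R>0$. There is a very likely increasing event of the Poisson points on which the following holds for every $a\in\Rb$. If a process is $R$-tempered at time $N\tau$ and $h^N(x,\tau)\ge a-\vr(s)x$ on $U$, then
\[
h^N(x,\tau+\de)\ge a-\vr(s)x+\de H(s)-\eta
\]
at all points of $U$ at distance at least $K_*\de$ from its ends. The corresponding upper bound holds on a very likely decreasing event.
\end{lm}
\begin{proof}
Vertical shifts reduce the claim to $a=0$, and we may enlarge $R$. The pointwise minimum of all walls satisfying the hypothesis is a wall. It is bounded by $K(N+|i|)$ in absolute value, and lies above the plane at the columns of $NU$. Take the event that the process started from this wall satisfies the conclusion.

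To see that it is very likely, use \eqref{eq:loc} to compare with a stationary process of parameter $s$, lowered by $\lfloor\eta N/2\rfloor$. At the initial and the final time, that process is very likely within $\eta N/4$ of its mean on all of $NU$. Indeed, one column is controlled by Theorem \ref{tm:lim}, since \eqref{eq:Lambda} at parameter $s$ equals $\la H_V(s)+\mathcal O(\la^2)$. The other columns are then controlled by Chernoff's bound. The upper bound follows by reflection.
\end{proof}

\subsection{The leftmost particle}

\begin{pr}\label{pr:front}
Let $\te\le b$ in $\Theta$ and $V'<V''<C(b)$. Suppose that $H_{V''}(s)\le H_{V''}(b)$ for all $s\in[\te,b]$. Let $b_N\ge\te$ tend to $b$. Couple $\zeta\sim\Pv_{b_N}$ with $\xi\sim\Pv_{b_N,\te}$ so that initially $\xi\le\zeta$, with equality at $i\le0$. Then for each $\ve>0$ it is very likely that
\[
h_i^\xi(t)=h_i^\zeta(t)\qquad\text{for all $t\le N$ and $i\le V't-\ve N$.}
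\]
\end{pr}
\begin{proof}
The difference $h^\xi_i-h^\zeta_i$ is the number of second class particles at sites $\le i$. We first show that few of them lag behind, and then that none do.

\emph{Step 1.} For fixed $\tau\le1$ and $\eta>0$, we claim that very likely
\begin{equation}\label{eq:few}
h^{\xi,N}(V''\tau,\tau)-h^{\zeta,N}(V''\tau,\tau)\le\eta.
\end{equation}
We use the barrier argument for monotone schemes \cite{BaS}. Take a majorant $\vp$ of $\max(-\vr(b)x,-\vr(\te)x)$ with bounded second derivative, with slopes in $[-\vr(b),-\vr(\te)]$, and with $\vp(0)\le\eta/4$. The barrier is $\vp(x-V''\tau)+\tau H_{V''}(b)$. Where its slope is $-\vr(s)$, its time derivative is $H_{V''}(b)+V''\vr(s)\ge H(s)$.

Initially $h^{\xi,N}$ is very likely below $\vp+\eta/4$ on any fixed compact interval. Divide time into steps of length $\de$. In each step apply the upper bound of Lemma \ref{lm:plane}, with tolerance $\de^2$, to tangent lines of the barrier on finitely many intervals of length $\mathcal O(\de)$. The excess over the barrier grows by $\mathcal O(\de^2)$ per step, and the interval of validity shrinks by $\mathcal O(\de)$. For small $\de$ this gives $h^{\xi,N}(V''\tau,\tau)\le\tau H_{V''}(b)+3\eta/4$. The lower bound of Lemma \ref{lm:plane}, applied to $\zeta$, completes \eqref{eq:few}.

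\emph{Step 2.} Put $K'=2K_*+|V'|+1$ and choose a new step length $\de=1/k$ with $K'\de<\ve/2$. Let $t_j=j\de N$ and $l_j=\lfloor V't_j-\ve N/2\rfloor$. We prove by induction on $j$ that very likely the two walls agree at time $t_j$ on all columns $i\le l_j$. This holds for $j=0$. Given it for $j$, Lemma \ref{lm:comp} shows that they very likely agree on $i\le l_j-K_*\de N$ throughout $[t_j,t_{j+1}]$. So the induction will imply the proposition, and it remains to treat the columns in $T=[l_j-K_*\de N,\,l_{j+1}]$ at time $t_{j+1}$.

Let $U$ be the set of sites within $K'\de N$ of $l_j$, and let $\mu=\mu_{b_N}$. For $\upsilon\in I^U$, start two auxiliary processes at time $t_j$, with equal heights at $l_j$. The first has increments $\upsilon$ on $U$, and the second has increments $\upsilon$ on $U\cap(-\infty,l_j]$. All their other increments come from one independent sample of $\mu^{\Zb}$. Let $\chi(\upsilon)$ be the probability that they differ on $T$ at time $t_{j+1}$. By Corollary \ref{cor:res}, $\int\chi\di\mu^U\le e^{-2c_1N}$ for some $c_1>0$. So the set $B=\{\chi>e^{-c_1N}\}$ has $\mu^U(B)\le e^{-c_1N}$.

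We show that very likely $\xi(t_j)|_U\notin B$. By \eqref{eq:few}, $\xi(t_j)$ and $\zeta(t_j)$ very likely differ on a subset $E\subset U$ of at most $\eta N$ sites, where $\eta$ is as small as we wish. For small $\eta$ there are at most $e^{c_1N/4}$ such subsets. Add a stationary process $\om\le\xi$ of parameter $\te$ to the coupling. By unimodality,
\[
-\log\mu(\xi_i)\le-\log\mu(\om_i)-\log\mu(\zeta_i).
\]
At time $t_j$, each of the two terms on the right forms an i.i.d.\ sequence with a finite exponential moment. By Chernoff's bound and a union bound over $E$, for small $\eta$ we very likely have $\prod_{i\in E}\mu(\xi_i)\ge e^{-c_1N/4}$.

Fix $E$. On the event just described, resampling $\zeta(t_j)$ on $E$ produces $\xi(t_j)|_U$ with conditional probability at least $e^{-c_1N/4}$. The resampled configuration has law $\mu^U$. So this event and $\xi(t_j)|_U\in B$ occur together with probability at most $e^{c_1N/4}\mu^U(B)$. Summing over $E$ gives $e^{-c_1N/2}$, as required.

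Thus very likely neither $\xi(t_j)|_U$ nor $\zeta(t_j)|_U$ lies in $B$. By \eqref{eq:loc}, each of the two true processes very likely agrees on $T$ with its first auxiliary process, and hence with its second one. Their second auxiliary processes coincide, by the induction hypothesis.
\end{proof}

\section{The tilted growth}\label{sc:proof}

We now prove Theorem \ref{tm:main}. If \eqref{eq:tv} failed for all $c$ and $r_0$, there would be a sequence of times $N\to\infty$ and real numbers $\la_N\to\la$ along which its left side is at least $e^{-o(N)}$. It therefore suffices to prove an exponential bound along any such sequence. Passing to a subsequence and using the reflections, we assume $\la_N\ge0$ and $\sigma=1$. Put $b=\te+\la$ and $b_N=\te+\la_N$.

Regularity has two consequences. First, $H_V(s)<H_V(b)$ on $[\te,b)$, since another maximum point of $H_V$ on $[\te,b]$ would also maximize \eqref{eq:Lambda}. As $H_V'(b)>0$, the hypothesis of Proposition \ref{pr:front} holds for some $V''>V'>V$. Second, the expression in \eqref{eq:Lambda} is increasing in $w$ near $b$, and this persists under small changes of the parameters. So for some $r_1>0$,
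\begin{equation}\label{eq:stable}
\Lambda^{V_1}(\la')=\int_\te^{\te+\la'}H_{V_1}\qquad\text{if }|V_1-V|\le r_1\text{ and }|\la'-\la|\le r_1.
\end{equation}

Couple $h\sim\Pv_\te$ with $h'\sim\Pv_{\te,b_N}$, using quantile coupling for the initial increments. Then $\om\le\om'$, and $h_i-h'_i$ is nonnegative and nondecreasing in $i$. Let $J$ and $J'$ be the two heights at $(x_N,N)$. Put
\[
Z=\Ev e^{\la_NJ},\qquad Z'=\Ev e^{\la_NJ'},\qquad\widehat\Pv=\frac{e^{\la_NJ}}{Z}\,\Pv,\qquad\widetilde\Pv=\frac{e^{\la_NJ'}}{Z'}\,\Pv.
\]
We have $Z\ge Z'$, and $Z'=e^{\Lambda_N(\la_N)}$ by Lemma \ref{lm:rev}(ii). We need a microscopic estimate under $\widetilde\Pv$, but only a macroscopic one under $\widehat\Pv$.

\subsection{The microscopic estimate}

\begin{lm}\label{lm:micro}
Under $\widetilde\Pv$ it is very likely that $J=J'$.
\end{lm}
\begin{proof}
Let $\ve=(V'-V)/4$ and $\mathcal R=\{(i,t):t\le N,\ i\ge V't-2\ve N\}$. Under $\widetilde\Pv$, the process $h'^\sharp$ has law $\Pv_{b_N,\te}$. Apply Proposition \ref{pr:front} to it, and recall that $\Pv_{b_N}$ is invariant under $\sharp$. This shows that the $\widetilde\Pv$-law of $\om'|_{\mathcal R}$ is within $e^{-cN}$, in total variation, of the law of the stationary process $\zeta|_{\mathcal R}$.

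Let $E$ be the event that $h_i(t)=h'_i(t)$ for all $t\le N$ and $i\le V't-\ve N$. It implies $J=J'$. To decide whether $E$ occurs, solve the equations for $h-h'$ in the columns interior to $\mathcal R$, keeping $h-h'=0$ in the other columns. By uniqueness, $E$ occurs exactly when this solution vanishes on $\{i\le V't-\ve N\}$. So $E$ is determined by $\om'|_{\mathcal R}$, by the Poisson points of these columns, and by $(\om_i(0))_{i>0}$.

Condition on the whole path of $\om'$. The Poisson points that caused its jumps have independent marks, uniform below the respective rates. The other points form Poisson processes above the rates. The $\om_i(0)$, $i>0$, are independent, with laws determined by $\om'_i(0)$. Hence $\Pv(E^c\mid\om')=\Phi(\om'|_{\mathcal R})$ for a function $\Phi$ with values in $[0,1]$. The same identity holds under $\widetilde\Pv$, whose density is a function of the path of $\om'$.

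The same construction, with the same $\Phi$, applies to the pair $(\xi,\zeta)$ of Proposition \ref{pr:front}. That proposition therefore gives $\Ev\,\Phi(\zeta|_{\mathcal R})\le e^{-cN}$. Together with the first paragraph, $\widetilde\Pv(E^c)\le2e^{-cN}$.
\end{proof}

\subsection{The macroscopic estimate}

Let $\Pi(x,\tau)=\tau H(b)-x\vr(b)$. We first show that under $\widehat\Pv$ the wall $h$ follows this plane in a thin rhombus around the path of the observer.

\begin{lm}\label{lm:rhomb}
Fix $\tau\in[0,1]$ and $d,\eta>0$. Under $\widehat\Pv$ it is very likely that
\[
\sup_{|x-V\tau|\le d}\bigl|h^N(x,\tau)-\Pi(x,\tau)\bigr|\le\eta+Kd\cdot\mathbf 1\{d>r_1\min(\tau,1-\tau)\},
\]
where $K$ does not depend on $\tau,d,\eta$.
\end{lm}
\begin{proof}
Fix $\alpha<\te-\la$ and $\beta>b$ in $\Theta$ for the envelope. Let $|x-V\tau|\le r_1\min(\tau,1-\tau)$. Use Proposition \ref{pr:two} with $X_1=(x,\tau)$, $X_2=(V,1)$, and $\la'$ slightly above $\la$. Both speeds are within $r_1$ of $V$. By \eqref{eq:stable},
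\[
\tau\Lambda^{V_1}(\la')+(1-\tau)\Lambda^{V_2}(\la)=\Lambda^V(\la)+(\la'-\la)\Pi(x,\tau)+\mathcal O\bigl((\la'-\la)^2\bigr).
\]
Restrict to $|J|\le KN$ by Lemma \ref{lm:tail}, split this range into short intervals, and use $Z\ge Z'$. For $\la'-\la$ small compared with $\eta$, we get
\[
\widehat\Pv\bigl(\bar h^N(x,\tau)\ge\Pi(x,\tau)+\eta\bigr)\le e^{-N(\la'-\la)\eta/2}.
\]
The envelope is uniformly Lipschitz and dominates $h^N$, so finitely many points $x$ give the upper half of the lemma.

By \eqref{eq:stable}, $\Lambda^V$ has derivative $\Pi(V,1)$ at $\la$. Theorem \ref{tm:lim} and Markov's inequality show that $J/N\ge\Pi(V,1)-\eta$ is very likely under $\widehat\Pv$. The $\widehat\Pv$-law of $h$ is invariant under $\sharp$, because $\Pv_\te$ and $J$ are. The upper half for $h^\sharp$ at time $1-\tau$ now gives the lower half for $h$.
\end{proof}

\begin{lm}\label{lm:macro}
For each $\ve>0$, under $\widehat\Pv$ it is very likely that $J-J'\le\ve N$.
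\end{lm}
\begin{proof}
The Harris inequality \cite[Theorem 20.4]{LP} states that increasing functions of the Poisson points are nonnegatively correlated. Since $e^{\la_NJ}$ is increasing, the increasing events of Lemma \ref{lm:plane} remain very likely under $\widehat\Pv$. Likewise, $J$ and the heights $h'_i(0)$, $i>0$, are decreasing in the uniform variables of the quantile coupling at positive sites. Hence $h'^N(\cdot,0)\ge\Pi(\cdot,0)-\eta$ on any fixed compact subset of $[0,\infty)$ is very likely under $\widehat\Pv$. For large $R$, so is $R$-temperedness of $h'$ at any given time, by H\"older's inequality and Lemma \ref{lm:tail}.

Let $\de=1/k$, $\tau_j=j\de$ and $d=(K_*+|V|)\de$. Let $o_j$ be the bound of Lemma \ref{lm:rhomb} at time $\tau_j$. Define $e_0=\eta$ and $e_{j+1}=e_j+2o_j+\eta$. We claim that, very likely under $\widehat\Pv$,
\[
h'^N(x,\tau_j)\ge\Pi(x,\tau_j)-e_j\qquad\text{for }0\le x-V\tau_j\le(2(k-j)+1)d.
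\]
We have just seen this for $j=0$. Suppose it holds for $j$. Then $h^N-h'^N\le e_j+o_j$ at $(V\tau_j,\tau_j)$, and by monotonicity also to the left of that point. So $h'^N\ge\Pi-e_j-2o_j$ on the interval extended by $d$ to the left. Lemma \ref{lm:plane} with $s=b$ gives the claim for $j+1$.

The indicator in $o_j$ is nonzero for at most $2d/(r_1\de)+2$ values of $j$, a number independent of $\de$. Thus
\[
\frac{J-J'}{N}\le(h^N-h'^N)(V+d,1)\le e_k+o_k\le K\de+K\eta/\de.
\]
Choose first $\de$ and then $\eta$ small.
\end{proof}

\subsection{Proof of the results}

\begin{proof}[Proof of Theorem \ref{tm:main}]
For every $\ve>0$,
\[
Z\,\widehat\Pv(J-J'\le\ve N)=\Ev\bigl(e^{\la_NJ};\,J-J'\le\ve N\bigr)\le Z'\bigl(1+e^{\la_N\ve N}\,\widetilde\Pv(J\ne J')\bigr).
\]
By Lemma \ref{lm:micro} we can fix $\ve$ so small that the last term is exponentially small. Lemma \ref{lm:macro} then gives $1\le Z/Z'\le1+e^{-cN}$.

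The measure $e^{\la_NJ}\Pv/Z'$ dominates $\widetilde\Pv$, and its excess mass is $Z/Z'-1$. Under $\widetilde\Pv$, very likely $J=J'$. By Lemma \ref{lm:rev}(ii), the $\widetilde\Pv$-law of $J'$ is the law of $J^{(V)}(N)$ under $\Pv_{b_N,\te}$. By Proposition \ref{pr:front}, this is exponentially close in total variation to its law under $\Pv_{b_N}$. This proves \eqref{eq:tv}, and hence \eqref{eq:mgf} for real $z$.

On a small complex disc around $\la$, the function inside the absolute value in \eqref{eq:mgf} is analytic and bounded by $e^{Kt}$. On the real diameter it is bounded by $e^{-ct}$. By subharmonicity, on each half-disc the logarithm of its modulus is at most $-ct\,\varpi(z)+Kt(1-\varpi(z))$, where $\varpi$ is the harmonic measure of the diameter. Since $\varpi(z)\to1$ as $z\to\la$, \eqref{eq:mgf} holds after decreasing $r_0$ and $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
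(i) Take logarithms in \eqref{eq:mgf} at $\la=0$ and apply Cauchy's estimates. Putting $z=\mathrm iu/\sqrt t$ gives the central limit theorem.

(ii) Only $V=C(\te)$ remains. The difference $J^{(C)}(t)-J^{(V')}(t)$ is, up to sign, a sum of $|V'-C|t+\mathcal O(1)$ independent increments. So (i) gives
\[
\limsup_{t\to\infty}t^{-1}\Vv_\te(J^{(C)}(t))\le4|V'-C|\,\vr'(\te).
\]
Let $V'\to C$.

(iii) By \eqref{eq:tv}, it suffices to prove the local central limit theorem under $\Pv_w$. By reflection assume $V<C(w)$, and let $n=\lfloor(C(w)-V)t/2\rfloor$. Write
\[
J^{(V)}(t)=\bigl[h_{x_t}(t)-h_{-n}(0)\bigr]+\sum_{-n<i\le0}\om_i(0).
\]
By Corollary \ref{cor:res}, except with probability $Ke^{-ct}$, the bracket equals a variable independent of the sum. Since $\mu_w$ charges two consecutive integers, $\Ev_we^{\mathrm iuJ^{(V)}(t)}$ is exponentially small on $u_0\le|u|\le\pi$, for each $u_0>0$. For small $|u|$ it is given by \eqref{eq:mgf}, with $w$ in place of $\te$ and $\la=0$. Fourier inversion completes the proof.
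\end{proof}

\end{document}
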